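\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title{Large deviations of lacunary sums along linear recurrences:\\ Pisot and Salem versus general algebraic ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the large deviations of $S_n(\omega)=\sum_{k=1}^n\cos(2\pi a_k\omega)$, $\omega\in[0,1]$, where $(a_k)$ is a non-degenerate integer linear recurrence sequence with irreducible characteristic polynomial. For Pisot and Salem recurrences, among them the Fibonacci sequence, we prove a full large deviation principle. For all other such recurrences we determine the whole upper tail and a non-trivial range of the lower tail (both tails entirely if all $a_k$ are odd), and we show that a first-order phase transition occurs. The rate function always differs from that of the independent model. In these ranges this confirms a conjecture of Aistleitner, Kabluchko and Prochno. The results follow from a theorem on totally irreducible toral endomorphisms: up to a sharp threshold, Birkhoff sums have the same exponential moments on \emph{every} expanding line segment as on the whole torus. The lower bound holds on every segment too. As a second consequence, we find the exact Hausdorff dimension of the set of generic points of any ergodic measure on any such segment.

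\bigskip\noindent\textbf{Subjectclass:} Primary 42A55, 60F10; Secondary 11B37, 11K55, 28A80, 37D35
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Given integers $a_1,a_2,\dots$, we regard
\[
S_n(\omega):=\sum_{k=1}^n\cos(2\pi a_k\omega),\qquad \omega\in[0,1],
\]
as a random variable with respect to Lebesgue measure $\Pro$. Under the Hadamard gap condition $a_{k+1}/a_k\ge q>1$, the central limit theorem \cite{SZ}, the law of the iterated logarithm \cite{EG} and the moderate deviation principle \cite{AFHM} take the same form as for the \emph{independent model}, in which each summand has its own independent uniform variable $\omega$.

Large deviations are not universal in this way. Recall that $S_n/n$ satisfies a large deviation principle (LDP) with rate function $I$ if
\[
\limsup_{n\to\infty}\frac1n\log\Pro(S_n/n\in F)\le-\inf_FI,\qquad
\liminf_{n\to\infty}\frac1n\log\Pro(S_n/n\in O)\ge-\inf_OI
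\]
for all closed $F$ and open $O$. Aistleitner, Gantert, Kabluchko, Prochno and Ramanan \cite{AGKPR} (see also \cite{FJP}) proved that if $a_{k+1}/a_k\to\infty$, then an LDP holds with the rate function $\widetilde I$ of the independent model. They also showed that $a_k=q^k$ with an integer $q\ge2$ leads to a different rate function, and that some Hadamard sequences admit no LDP at all.

Linear recurrence sequences are the natural next case. Aistleitner, Kabluchko and Prochno \cite[Theorem C]{AKP} proved that each cumulant of $S_n$ is eventually linear in $n$ if the characteristic polynomial is irreducible and has a dominant root. They conjectured \cite[Problem 3]{AKP} that these sequences satisfy an LDP, with a rate function that in general differs from $\widetilde I$. Even for the Fibonacci numbers, the convergence of $\frac1n\log\E e^{\theta S_n}$ is left open in \cite{AFHM}.

The object to compare $S_n$ with is a \emph{torus model}, in which the recurrence is kept and its initial values are made independent. The sum $S_n$ is the restriction of this model to one line in the torus. Events of exponentially small measure could well miss a given line, or concentrate on it. We prove that up to a sharp threshold they do neither.

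\subsection{Large deviations for recursive sequences}

Let $P(z)=z^d-r_{d-1}z^{d-1}-\dots-r_0\in\Z[z]$ be irreducible, with roots $\lambda_1,\dots,\lambda_d$. Assume that $P$ is \emph{non-degenerate}, meaning that no quotient of two distinct roots is a root of unity. Put
\[
\eta:=\max_i|\lambda_i|,\qquad M:=\prod_{i=1}^d\max(1,|\lambda_i|),
\]
and assume $\eta>1$. Let $(a_k)_{k\ge1}$ be an integer sequence, not identically zero, with
\begin{equation}\label{rec}
a_{k+d}=r_{d-1}a_{k+d-1}+\dots+r_0a_k,\qquad k\ge1 .
\end{equation}
No dominant root is required. The sequences of \cite[Theorem C]{AKP} are included: their characteristic polynomial is monic by Fatou's lemma, and a Galois automorphism sending $\lambda_i$ to the dominant root shows that $\lambda_i/\lambda_j$ is not a root of unity for $j\ne i$. For those sequences, $M=\eta$ holds exactly when $\eta$ is a Pisot or a Salem number.

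Let $y_1,\dots,y_d$ be independent and uniform on $\T=\R/\Z$, define $y_{d+1},y_{d+2},\dots$ by the recurrence \eqref{rec}, and put $\widehat S_n:=\sum_{k=1}^n\cos(2\pi y_k)$. The limits
\[
\Lambda(\theta):=\lim_{n\to\infty}\frac1n\log\E e^{\theta\widehat S_n},\qquad
\beta_-:=-\lim_{n\to\infty}\frac1n\min\widehat S_n
\]
exist (see Section \ref{sec:lines}) and depend only on $P$. If $M=\eta$, set $\theta_\pm:=\pm\infty$. Otherwise let $(\theta_-,\theta_+)$ be the interval on which
\[
\Lambda(\theta)>\max(\theta,-\beta_-\theta)-\log\eta .
\]
It contains $(-\log\eta,\log\eta)$, because $\Lambda\ge0$. Let $u_-$ and $u_+$ be the infimum and the supremum of the slopes of the convex function $\Lambda$ on $(\theta_-,\theta_+)$. Define
\[
I(u):=\sup_{\theta_-<\theta<\theta_+}\big(\theta u-\Lambda(\theta)\big)\quad\text{for }u\in[-\beta_-,1],\qquad I(u):=\infty\quad\text{otherwise}.
\]

\begin{thmalpha}[Large deviations for recursive sequences]\label{thA}
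Under the assumptions above, $u_-<0<u_+$, and the following hold.
\begin{itemize}
\item[(i)] As $n\to\infty$,
\[
\frac1n\log\E e^{\theta S_n}\longrightarrow
\begin{cases}\Lambda(\theta)&\text{if }\theta_-<\theta<\theta_+,\\ \max(\Lambda(\theta),\,\theta-\log\eta)&\text{if }\theta\ge0.\end{cases}
\]
\item[(ii)] The large deviation upper bound with rate function $I$ holds for all closed sets. For every open set $O$,
\[
\liminf_{n\to\infty}\frac1n\log\Pro(S_n/n\in O)\ge-\inf_{O\cap[u_-,1]}I .
\]
\item[(iii)] The full LDP with rate function $I$ holds if $M=\eta$. It also holds if $S_n(\omega_0)/n\to-\beta_-$ for some $\omega_0$, and in particular if all $a_k$ are odd.
\item[(iv)] We have $I(u)>0$ for $u\ne0$, and $I(u)<\widetilde I(u)$ for $0<u\le1$.
\item[(v)] If $M>\eta$, then $\theta_+<\infty$ and $u_+<1$. The limit in (i) is not differentiable at $\theta_+$, and $I(u)=\log\eta-\theta_+(1-u)$ for $u_+\le u\le1$.
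\end{itemize}
\end{thmalpha}

In particular, $\frac1n\log\Pro(S_n\ge un)\to-I(u)$ for every $u\in(0,1)$. The transition in (v) has a simple cause. Once $u>u_+$, the cheapest way to make $S_n$ large is to take $\omega$ exponentially close to $0$, so that a positive proportion of the summands is nearly $1$. Theorem \ref{thA} does not settle the conjecture of \cite{AKP} entirely: outside the cases in (iii), we do not prove a matching lower bound for $u<u_-$ (see Problem \ref{pr1}).

\begin{example}
The Fibonacci and Lucas sequences satisfy the same LDP. Here $\Lambda(\theta)+\log\frac{1+\sqrt5}2$ is the topological pressure of $\theta\cos(2\pi y_1)$ for the hyperbolic map $(y_1,y_2)\mapsto(y_2,y_1+y_2)$ of $\T^2$. It is real analytic in $\theta$ \cite{Ru}, so there is no phase transition.
\end{example}

\begin{example}
Let $a_1=a_2=1$ and $a_{k+2}=a_{k+1}+4a_k$. Then $\eta=(1+\sqrt{17})/2<4=M$ and all terms are odd. The full LDP holds, $I$ is affine near $\pm1$, and $I(\pm1)=\log\eta$.
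\end{example}

\begin{example}\label{ex:floor}
Let $\eta>1$ be any real root of $P$, not necessarily the largest one, and define $I$ with this $\eta$. For the sequence $a_k=\lfloor\eta^k\rfloor$, whose cumulants are the subject of \cite[Problem 2]{AKP}, we again have $\frac1n\log\Pro(S_n\ge un)\to-I(u)$ for $0<u<1$. This is shown at the end of Section \ref{sec:A}.
\end{example}

\subsection{Exponential moments on an arbitrary line}\label{sec:lines}

Let $A$ be an integer $d\times d$ matrix which is \emph{totally irreducible}, that is, the characteristic polynomial of $A^N$ is irreducible for every $N\ge1$. Let $\eta>1$ be the modulus of one of its eigenvalues, and let $M$ be the product of all moduli that exceed $1$. Put
\[
\mathcal G_\eta:=\{v\in\R^d:\ |A^nv|^{1/n}\to\eta\}.
\]
For continuous $f:\T^d\to\R$ write $S_nf(y):=\sum_{k=0}^{n-1}f(A^ky)$, and
\[
\Lambda(f):=\lim_{n\to\infty}\frac1n\log\int_{\T^d}e^{S_nf(y)}\,dy,\qquad
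\beta(f):=\lim_{n\to\infty}\frac1n\max S_nf .
\]
Small Bowen balls of order $n$ have measure of order $M^{-n}$, so $\Lambda(f)+\log M$ is the topological pressure of $f$. The variational principle \cite{Wa} gives
\begin{equation}\label{VP}
\Lambda(f)=\sup_\mu\Big(\int f\,d\mu+h(\mu)\Big)-\log M,\qquad \beta(f)=\sup_\mu\int f\,d\mu,
\end{equation}
where $\mu$ runs over the $A$-invariant probability measures and $h$ denotes entropy. We shall also use that $h$ is upper semicontinuous, which holds because toral endomorphisms are entropy-expansive \cite{Bo}.

\begin{thmalpha}[Exponential moments on every line]\label{thB}
Let $f:\T^d\to\R$ be continuous, and let $\mathcal K\subset\mathcal G_\eta$ be compact.
\begin{itemize}
\item[(i)] If $M=\eta$, or if $\Lambda(f)>\beta(f)-\log\eta$, then uniformly in $y\in\T^d$ and $v\in\mathcal K$,
\[
\frac1n\log\int_0^1e^{S_nf(y+xv)}\,dx\longrightarrow\Lambda(f).
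\]
\item[(ii)] For every $f$ and every $v\in\mathcal G_\eta$,
\[
\frac1n\log\max_{y\in\T^d}\int_0^1e^{S_nf(y+xv)}\,dx\longrightarrow\max\big(\Lambda(f),\,\beta(f)-\log\eta\big).
\]
\end{itemize}
\end{thmalpha}

By (ii), the conclusion of (i) fails whenever $\Lambda(f)<\beta(f)-\log\eta$. So the threshold is sharp.

When $M=\eta$, the line is essentially a full unstable leaf. Part (i) is then a soft statement of a known type (compare \cite{PP}). The substance of the theorem is the case $M>\eta$, in which there are expanding directions transverse to the line. The limit in (ii) is then a version of the unstable pressure of Hu, Wu and Zhu \cite{HWZ}. The upper bounds belong to the line of work on projections and slices of Hochman \cite{Ho}, Shmerkin \cite{Sh}, Wu \cite{Wu}, and Jordan and Rapaport \cite{JR}. Those results bound every slice from above, whereas a large deviation principle also needs a \emph{lower} bound on one prescribed line. Our argument gives both bounds together.

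The proof is a downward induction on the dimension of the subspace over which we integrate. Take a subspace whose growth rate is extremal, either largest or smallest. Below the threshold, exponentially many orbit pieces contribute to the integral. Some of these can be exchanged for one another with no visible effect until a much later time. A height argument shows that the effect does appear after a delay proportional to the length of the piece. We arrange for many independent exchanges to become visible at the same time. Their sum spreads the orbits in a new direction, and by the induction hypothesis this moves the growth rate towards $\Lambda(f)$, contradicting extremality.

Several ingredients have clear precedents. Combining algebraic separation with the smoothing effect of many convolutions goes back to \cite{Ho}. Passing to uniformly branching subsets is a device of Bourgain, used also in \cite{Sh}. Letting blocks of very different lengths act on one scale is in the spirit of the recent proofs of the exact overlaps conjecture \cite{OAI,KK}. We use no theorem from these papers.

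\subsection{Generic points on an arbitrary line}

A point $z\in\T^d$ is \emph{generic} for $\mu$ if $\frac1n\sum_{k<n}\delta_{A^kz}\to\mu$ weakly. Theorem \ref{thB} gives the following slicing formula, in which there are no exceptional lines.

\begin{thmalpha}[Generic points on every line]\label{thC}
Let $\mu$ be an ergodic $A$-invariant probability measure. For all $y\in\T^d$ and $v\in\mathcal G_\eta$,
\[
\dim_H\{x\in[0,1]:\ y+xv\text{ is generic for }\mu\}=\max\Big(0,\ 1-\frac{\log M-h(\mu)}{\log\eta}\Big).
\]
\end{thmalpha}

Thus, modulo one, the sequences $(a_k\omega)_{k\ge1}$ realize every ergodic solution of the recurrence \eqref{rec} whose entropy exceeds $\log(M/\eta)$.

\subsection{Open problems}

\begin{problem}\label{pr1}
Does the full LDP hold in the cases not covered by Theorem \ref{thA}(iii)? By Theorem \ref{thB}(ii), the answer for $u<u_-$ depends on whether the particular line $\R(a_1,\dots,a_d)$ contains points that follow orbits of small entropy for a long time. This resembles Mahler's problem on $Z$-numbers, and we expect it to need different methods.
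\end{problem}

\begin{problem}
Find the rate function for reducible recurrences such as $a_k=2^k+3^k$. Extend Theorem \ref{thB} to solenoids, so as to cover ratios such as $3/2$.
\end{problem}

\section{Preparations for the proof of Theorem \ref{thB}}\label{sec:prep}

All exponential growth rates in Theorem \ref{thB} change by at most $\|f-g\|_\infty$ when $f$ is replaced by $g$. We may therefore assume that $f$ is Lipschitz. In Sections \ref{sec:prep}--\ref{sec:B} we abbreviate $S_nf,\Lambda(f),\beta(f)$ to $S_n,\Lambda,\beta$, and treat functions on $\T^d$ as periodic functions on $\R^d$.

The eigenvalues of $A$ are simple and non-zero, so $\R^d$ is a direct sum of invariant lines and planes. Choose an inner product for which these are orthogonal and $A$ acts on each as a similarity. Let $U$ be the sum of the expanded ones, and write $x=x^u+x^c$ with $x^u\in U$ and $x^c\in U^\perp$. Let $\rho$ and $\bar\rho$ be the smallest and the largest modulus of an eigenvalue on $U$. Then $\rho>1$ and
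\[
\rho|x^u|\le|Ax^u|\le\bar\rho|x^u|,\qquad |Ax^c|\le|x^c| .
\]
The closure of $U$ in $\T^d$ is a non-trivial invariant subtorus, hence all of $\T^d$. By compactness there is a function $\delta(R)\to0$, $R\to\infty$, such that
\begin{equation}\label{dense}
\R^d=\Z^d+\{u\in U:|u|\le R\}+\{c\in U^\perp:|c|\le\delta(R)\}.
\end{equation}

Let $\pi_+$ be the projection onto the eigenspaces of modulus at least $\eta$. The cone $\{u\in U\setminus\{0\}:|\pi_+u|\ge\eps_0|u|\}$ is mapped into itself by $A$. Fix $\eps_0>0$ so small that it contains $v^u$ for all $v\in\mathcal K$. Let $\mathcal V_j$ be the set of $j$-dimensional subspaces of $U$ that meet this cone. For $V\in\mathcal V_j$ put
\[
V_k:=A^kV\in\mathcal V_j,\qquad \|u\|_k=\|u\|_k^V:=\dist(A^ku,V_k)\quad(u\in U).
\]
These seminorms satisfy $\rho\|u\|_k\le\|u\|_{k+1}\le\bar\rho\|u\|_k$. All singular values of $A^k|_V$ are at least $1$, and one of them is at least $\eps_0\eta^k$. Hence the Jacobian satisfies
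\begin{equation}\label{jac}
\operatorname{Jac}(A^k|_V)\ge\eps_0\eta^k .
\end{equation}

Let $\nu_V$ be the probability measure on $V$ with density proportional to $e^{-|v|}$, and define
\[
Z_n(y,V):=\int_Ve^{S_n(y+v)}\,\nu_V(dv),\qquad Z^t_n(y,V):=\int_{v\in V,\,|v|\le t}e^{S_n(y+v)}\,dv .
\]
Since $f$ is bounded and Lipschitz, for $u\in U$, $c\in U^\perp$ and $v\in V$ we have
\begin{equation}\label{shift}
\begin{gathered}
S_n(y+u)=S_n(y)+O\big(\log(2+|A^nu|)\big),\qquad S_n(y+c)=S_n(y)+O(n|c|),\\
e^{-|v|}\le Z_n(y+v,V)/Z_n(y,V)\le e^{|v|}.
\end{gathered}
\end{equation}
We write $X\asymp Y$ if $X/Y$ lies between two positive constants depending only on $A$ and $f$, unless further dependence is indicated.

\begin{lemma}\label{mult}
For $a\ge1$ and $b\ge0$,
\[
Z_{a+b}(y,V)\asymp\int_Ve^{S_a(y+v)}\,Z_b\big(A^a(y+v),V_a\big)\,\nu_V(dv).
\]
\end{lemma}

\begin{proof}
Write the right-hand side as a double integral over $v\in V$ and $v'\in V_a$, and substitute $w=v+A^{-a}v'$. We have $\big||v|-|w|\big|\le|v'|/\rho$ and $S_a(y+v)=S_a(y+w)+O(\log(2+|v'|))$. So the integrand is $e^{-|w|}e^{S_{a+b}(y+w)}$ times a factor lying between
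\[
e^{-(1+1/\rho)|v'|}(2+|v'|)^{-O(1)}\quad\text{and}\quad e^{-(1-1/\rho)|v'|}(2+|v'|)^{O(1)} .
\]
Now integrate over $v'$.
\end{proof}

\begin{lemma}\label{limits}
With supremum and infimum taken over $y\in\R^d$ and $V\in\mathcal V_j$, the limits
\[
p_j^+:=\lim_{n\to\infty}\frac1n\log\sup Z_n(y,V),\qquad p_j^-:=\lim_{n\to\infty}\frac1n\log\inf Z_n(y,V)
\]
exist. We have $p_j^-\le\Lambda\le p_j^+$, with equality throughout if $j=\dim U$. Moreover $\sup Z_n^1\asymp\sup Z_n$, and for each fixed $t>0$, uniformly in $y$ and $V$,
\[
e^{np_j^--o(n)}\le Z^t_n(y,V)\le e^{np_j^++o(n)}.
\]
\end{lemma}

\begin{proof}
The limits exist by Lemma \ref{mult} and Fekete's lemma. The average of $Z_n(y,V)$ over $y\in\T^d$ is $\int e^{S_n}$, which gives $p_j^-\le\Lambda\le p_j^+$. If $V=U$, then \eqref{dense} and \eqref{shift} show that any two values of $Z_n(\cdot,U)$ differ by a factor at most $e^{R+O(n\delta(R))}$. Since $R$ is arbitrary, equality follows.

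Clearly $Z_n^t=O_t(Z_n)$, and covering $V$ by unit balls gives $\sup Z_n=O(\sup Z_n^1)$. For the lower bound choose $a=O_t(\log n)$ with $t\rho^a\ge n^2$. The image under $A^a$ of the ball of radius $t$ in $V$ contains the ball of radius $n^2$ in $V_a$. The complement of the latter ball contributes at most $e^{-n^2+O(n)}$ to $Z_{n-a}(A^ay,V_a)$. Hence $Z_n^t(y,V)\ge e^{-O(a)}Z_{n-a}(A^ay,V_a)$ for large $n$.
\end{proof}

The next lemma is the arithmetic input. It uses the logarithmic Weil height and Kronecker's theorem, by which a non-zero algebraic number of height zero is a root of unity \cite[Chapter~1]{BG}.

\begin{lemma}\label{dioph}
There is an integer $G$, depending only on $A$, with the following property. For every integer $s\ge1$ and every subspace $V\subsetneq U$ there is $i\in\{1,\dots,G\}$ such that
\[
\dist\big(A^{(G-i)s}m^u,V\big)>1\qquad\text{for all }m\in\Z^d\text{ with }0<|m|\le(2\bar\rho)^s .
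\]
\end{lemma}

\begin{proof}
Let $m_1,m_2,\dots$ be arbitrary non-zero integer vectors of norm at most $(2\bar\rho)^s$, and put $x_i=A^{-is}m_i$. We first show that for each $k\le d$ there is $H_k$, depending only on $A$, such that any $H_k$ consecutive vectors $x_i$ span a space of dimension at least $k$.

Take $H_1=1$. Let $k<d$ and $H\ge H_k$, and suppose that $x_1,\dots,x_H$ span a space $W$ of dimension exactly $k$. Then $W$ is spanned by the first $H_k$ of these vectors, and also by the last $H_k$. So each of $W'=A^{H_ks}W$ and $W''=A^{Hs}W$ has a basis of integer vectors of norm $e^{O(s)}$, with a constant independent of $H$.

Let $\omega',\omega''$ be the exterior products of these bases. Expand them in the basis of $\bigwedge^k\mathbb C^d$ that comes from a fixed algebraic eigenbasis of $A$. The coordinates $\omega'_\sigma,\omega''_\sigma$, indexed by $k$-subsets $\sigma\subset\{1,\dots,d\}$, are algebraic numbers of height $O(s)$. With $\lambda_\sigma=\prod_{i\in\sigma}\lambda_i$, the vector $(\omega''_\sigma)$ is proportional to $(\lambda_\sigma^{(H-H_k)s}\omega'_\sigma)$.

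There are $\sigma,\tau$ with $\omega'_\sigma\omega'_\tau\neq0$ such that $\lambda_\sigma/\lambda_\tau$ is not a root of unity. Otherwise some power of $A$ would preserve the rational subspace $W'$, contradicting total irreducibility. Taking heights in
\[
(\lambda_\sigma/\lambda_\tau)^{(H-H_k)s}=\frac{\omega''_\sigma\,\omega'_\tau}{\omega''_\tau\,\omega'_\sigma}
\]
shows that $H$ is bounded in terms of $A$ and $H_k$. Any larger integer serves as $H_{k+1}$.

Now put $H=H_d$, let $G>H$, and suppose that for each $i\le H$ some $m_i$ violates the assertion. The integer vectors $A^{(H-i)s}m_i$ have norm $e^{O(s)}$ and contain a basis of $\R^d$. Let $\phi\in U$ be a unit vector orthogonal to $A^{-(G-H)s}V$. Its inner product with each of these vectors is at most $\rho^{-(G-H)s}$ in absolute value. The determinant of the basis is a non-zero integer, so Cramer's rule gives $1=|\phi|\le e^{O(s)}\rho^{-(G-H)s}$. This is false if $G$ is large enough.
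\end{proof}

\section{Smoothing by independent shifts}\label{sec:smooth}

In this section we fix $j<\dim U$, write $p^\pm=p_j^\pm$, and assume that
\begin{equation}\label{IH}
p_{j+1}^-=p_{j+1}^+=\Lambda .
\end{equation}
We show that averaging $Z_n(y,V)$ over many independent, non-concentrated shifts of $y$ moves its growth rate towards $\Lambda$.

\subsection{A single step}

Given $\kappa\in(0,1/2)$ and an integer $L$, put $J=\lceil e^{\kappa L}\rceil$ and $L_1=\lfloor(1-\kappa)L\rfloor$. Call a random vector $\xi\in U$ \emph{spread} with respect to $V$ if $\Pro(\|\xi-\xi'\|_{L_1}\ge1)\ge\kappa$, where $\xi'$ is an independent copy of $\xi$.

\begin{lemma}\label{onestep}
For each $\kappa$ there is $c>0$ with the following property. Let $V\in\mathcal V_j$ and $y\in\R^d$. Let $\xi_1,\dots,\xi_J\in U$ be independent, with $|\xi_i|\le1/J$, and suppose that at least $\kappa J$ of them are spread. Then
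\[
p^-+c(\Lambda-p^-)-o(1)\le\frac1L\log\E\,Z_L\Big(y+\sum_i\xi_i,V\Big)\le p^+-c(p^+-\Lambda)+o(1),
\]
where $o(1)\to0$ as $L\to\infty$, uniformly in $V$, $y$ and the $\xi_i$.
\end{lemma}

\begin{proof}
Put $L_0=\lfloor cL\rfloor$ and $N=\lceil\bar\rho^{L_0}\rceil$. We take $c<\kappa$ so small that, for large $L$,
\begin{equation}\label{cchoice}
N^{2d+3}\le J,\qquad\text{and}\qquad \bar\rho^{\,k}\ge J/(2N)\ \text{ implies }\ \rho^k\ge N .
\end{equation}
Let $\xi_i'$ be independent copies, let $\zeta_i=\xi_i'-\xi_i$, and let $\eps_i$ be independent fair bits. Then $\sum(\xi_i+\eps_i\zeta_i)$ has the same law as $\sum\xi_i$. By Chernoff's bound, at least $\kappa^2J/2$ indices satisfy $\|\zeta_i\|_{L_1}\ge1$, except on an event of probability at most $e^{-\kappa^2J/8}$. That event is negligible, since $Z_L=e^{O(L)}$. We condition on values of the $\xi_i,\xi_i'$ outside it.

For each of these indices let $k_i$ be the first $k$ with $\|\zeta_i\|_k\ge1/N$. Since $|\zeta_i|\le2/J$, we have $1\le k_i\le L_1$, and $\rho^{k_i}\ge N$ by \eqref{cchoice}. Let $w_i$ be the component of $A^{k_i}\zeta_i$ orthogonal to $V_{k_i}$, so that $1/N\le|w_i|\le\bar\rho/N$. Sort the pairs $(k_i,w_i)$ into $O(LN^{2d})$ classes. By the pigeonhole principle there is a set $\mathcal I$ of $N^2$ indices on which $k_i=k$ is constant and $|w_i-w|\le N^{-3}$, where $w$ is one of these $w_i$. Condition also on the bits outside $\mathcal I$. With $\Sigma=\sum_{i\in\mathcal I}\eps_i$,
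\[
\sum_{i\in\mathcal I}\eps_i\zeta_i=\Sigma A^{-k}w+\sum_{i\in\mathcal I}\eps_i(\zeta_i-A^{-k}w_i)+A^{-k}\sum_{i\in\mathcal I}\eps_i(w_i-w).
\]
The second term lies in $V$ and has norm at most $N^2(2/J+\bar\rho/N^2)=O(1)$. The image of the third term under $A^{k+L_0}$ has norm at most $1$. By \eqref{shift}, dropping these two terms changes $Z_{k+L_0}$ by a bounded factor. So does replacing $\Sigma$ by $\Sigma+\Theta$, where $\Theta$ is independent and uniform on $[0,1]$.

Put $\hat w=w/|w|$ and $\tau=|w|(\Sigma+\Theta-N^2/2)$. We are left with $Z_{k+L_0}(y'+\tau A^{-k}\hat w,V)$ for a fixed point $y'$. By Lemma \ref{mult} and \eqref{shift}, this equals
\[
(2+|\tau|)^{O(1)}\int_Ve^{S_k(y'+v)}Z_{L_0}\big(A^k(y'+v)+\tau\hat w,V_k\big)\,\nu_V(dv).
\]
Since $N|w|\asymp1$, the standard binomial estimates show that the density of $\tau$ is bounded below on $[-1,1]$ and has a Gaussian upper bound, both uniformly in $L$. Let $V'=V_k\oplus\R\hat w\in\mathcal V_{j+1}$. For every $z$, the expectation of $(2+|\tau|)^{O(1)}Z_{L_0}(z+\tau\hat w,V_k)$ therefore lies between constant multiples of $Z^1_{L_0}(z,V')$ and $Z_{L_0}(z,V')$. By \eqref{IH} and Lemma \ref{limits}, both are $e^{L_0\Lambda+o(L)}$.

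Thus the conditional expectation of $Z_{k+L_0}$ is $Z_k(y',V)\,e^{L_0\Lambda+o(L)}$. Apply Lemma \ref{mult} to the remaining $L-k-L_0\ge0$ steps. The conditional expectation of $Z_L$ then lies between $e^{(L-L_0)p^-+L_0\Lambda-o(L)}$ and $e^{(L-L_0)p^++L_0\Lambda+o(L)}$.
\end{proof}

\subsection{Many steps}

\begin{prop}\label{smoothing}
For every $\alpha>0$ there are integers $J,L$ and a number $\sigma>0$ such that the following holds for all large multiples $r$ of $L$. Let $V\in\mathcal V_j$ and $y\in\R^d$, and let $Y_1,\dots,Y_J\in U$ be independent, with
\[
|Y_i|\le1/J,\qquad \sup_{u\in U}\Pro(\|Y_i-u\|_r\le1)\le e^{-\alpha r}.
\]
Then $\E Z_r(y+\sum Y_i,V)$ is at most $e^{(p^+-\sigma)r}$ if $p^+>\Lambda$, and at least $e^{(p^-+\sigma)r}$ if $p^-<\Lambda$.
\end{prop}

\begin{proof}
We shall choose $\kappa$ small in terms of $\alpha$, and then $L$ large. Let $J$ and $L_1$ be as above, and write $r=TL$.

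\smallskip\noindent\emph{Step 1: a filtration.}
Let $\mathcal P_0$ be the trivial partition of $\{u\in U:|u|\le1/J\}$. Obtain $\mathcal P_m$ by refining $\mathcal P_{m-1}$ with the pullback, under $A^{mL}$, of a grid of cubes of diameter $1/J$ in $U/V_{mL}$. Mark a point in each atom, taking $0$ for $\mathcal P_0$. For $m\le T$ let $Y_i^{(m)}$ be the marked point of the atom of $\mathcal P_m$ containing $Y_i$, and put $Y_i^{(T+1)}=Y_i$. Let $\mathcal F_m$ be generated by $Y_1^{(m)},\dots,Y_J^{(m)}$.

Let $\xi_{i,m}$ be the component of $A^{mL}(Y_i^{(m+1)}-Y_i^{(m)})$ orthogonal to $V_{mL}$. Then $|\xi_{i,m}|\le1/J$, and given $\mathcal F_m$ these vectors are independent. Call the pair $(i,m)$ spread if the conditional law of $\xi_{i,m}$ is spread with respect to $V_{mL}$. Call $m<T$ \emph{good} if $(i,m)$ is spread for at least $\kappa J$ indices $i$. Let $\mathcal B$ be the event that fewer than $\kappa T$ values of $m$ are good.

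\smallskip\noindent\emph{Step 2: $\mathcal B$ is very unlikely.}
Let $\pi_{i,m}$ be the conditional probability, given $\mathcal F_m$, of the atom of $\mathcal P_{m+1}$ in which $Y_i$ falls. Each atom of $\mathcal P_m$ splits into at most $e^{C_0L}$ atoms, with $C_0$ depending only on $A$. If $(i,m)$ is not spread, then with conditional probability at least $1-\kappa$ the point $Y_i^{(m+1)}$ lies in a single $\|\cdot\|_{mL+L_1}$-ball of radius $1$. After increasing $C_0$, such a ball meets at most $e^{C_0\kappa L}$ of the new atoms when $L$ is large.

For $k$ non-negative numbers $\pi_c$ we have $\sum\pi_c^{1-1/L}\le(\sum\pi_c)^{1-1/L}k^{1/L}$. Therefore
\[
\E\big[\pi_{i,m}^{-1/L}\,\big|\,\mathcal F_m\big]\le
\begin{cases}e^{C_0}&\text{always},\\ e^{C_0\kappa}+\sqrt\kappa\,e^{C_0}\le e^{C_1\sqrt\kappa}&\text{if $(i,m)$ is not spread},\end{cases}
\]
where $C_1$ depends only on $A$. If $X$ is the number of spread pairs with $m<T$, it follows that
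\[
\E\Big[e^{-C_0X-C_1\sqrt\kappa JT}\prod_{i\le J,\,m<T}\pi_{i,m}^{-1/L}\Big]\le1 .
\]
For each $i$, the product $\prod_m\pi_{i,m}$ is the probability of an atom of $\mathcal P_T$, and so is at most $e^{-\alpha r}$. On $\mathcal B$ we have $X\le2\kappa JT$. Fix $\kappa$ with $2C_0\kappa+C_1\sqrt\kappa\le\alpha/2$. Then
\begin{equation}\label{bad}
\Pro(\mathcal B)\le e^{-\alpha JT/2}=\exp\Big(-\frac{\alpha J}{2L}\,r\Big).
\end{equation}

\smallskip\noindent\emph{Step 3: a martingale.}
Put
\[
y_m=y+\sum_{m'<m}A^{-m'L}\sum_i\xi_{i,m'},\qquad W_m=Z_{mL}(y_m,V),\qquad g_m=\frac{\E[W_{m+1}\mid\mathcal F_m]}{W_m}.
\]
The point $y+\sum Y_i$ differs from $y_T+A^{-r}\sum_i\xi_{i,T}$ by a bounded vector in $V$. So $Z_r(y+\sum Y_i,V)\asymp W_T$ by \eqref{shift}. We have $W_0=1$ and $W_1=Z_L(y+\sum_i\xi_{i,0},V)$. For $m\ge1$, Lemma \ref{mult} and \eqref{shift} give
\[
W_{m+1}\asymp\int_Ve^{S_{mL}(y_m+v)}Z_L\Big(A^{mL}(y_m+v)+\sum_i\xi_{i,m},V_{mL}\Big)\,\nu_V(dv).
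\]
Hence $\frac1L\log g_m$ always lies in $[p^--o(1),p^++o(1)]$ as $L\to\infty$. When $m$ is good, it satisfies the stronger bounds of Lemma \ref{onestep}. Outside $\mathcal B$ we thus have
\[
p^-+\kappa c(\Lambda-p^-)-o(1)\le\frac1r\log\prod_{m<T}g_m\le p^+-\kappa c(p^+-\Lambda)+o(1).
\]
The variable $\Gamma=W_T/\prod_{m<T}g_m$ has mean $1$. Both $\Gamma$ and $W_T$ are $e^{O(r)}$, with a constant independent of $L$. Since $J/L\to\infty$, \eqref{bad} shows that for large $L$ the event $\mathcal B$ contributes negligibly to $\E\Gamma$ and to $\E W_T$. In particular $\frac12\le\E[\Gamma\mathbf 1_{\mathcal B^c}]\le1$. Writing $W_T=\Gamma\prod g_m$ and fixing $L$ large enough proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{thB}}\label{sec:B}

\subsection{Coding orbits by words}

Fix an integer $K$ and let $r\to\infty$. The error terms in this subsection may depend on $K$, but are uniform in $y$, $V$ and the words. Put $R=\sqrt r$ and $\delta=\delta(R)$, and consider the alphabet
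\[
\mathcal D:=\{b\in\Z^d:\ |b^c|\le2\delta,\ |A^{-r}b^u|\le2R\},
\]
which has $e^{O(r)}$ elements. For a word $b=(b_0,\dots,b_{t-1})\in\mathcal D^t$ with $t\le K$, define
\[
m(b):=\sum_{i<t}A^{(t-1-i)r}b_i\in\Z^d,\qquad u(b):=A^{-tr}m(b)^u,\qquad \mathcal E(b):=\sum_{i<t}S_r(A^{-r}b_i^u).
\]
We write $b_{<s}$ for the prefix of length $s$. Note that $|m(b)^c|\le2K\delta$ and $|u(b)|=O(R)$. For $i<t$,
\[
A^{ir}u(b)=m(b_{<i})-m(b_{<i})^c+A^{-r}b_i^u+A^{-r}u',\qquad u'\in U,\ |u'|=O(R).
\]
Together with \eqref{shift} this gives
\begin{equation}\label{energy}
S_{tr}(u(b))=\mathcal E(b)+o(r).
\end{equation}
If $|A^{tr}(u(b)-u)|\le3R$ for some $u\in U$, then each integer vector $m(b_{<s})$, $s\le t$, lies within $O(R)$ of $A^{sr}u$. These vectors determine $b$. Hence
\begin{equation}\label{count}
\#\{b\in\mathcal D^t:\ |A^{tr}(u(b)-u)|\le3R\}\le e^{o(r)}\qquad\text{for all }u\in U.
\end{equation}

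Now let $V\in\mathcal V_j$, and let $y\in U$ with $|y|\le R$. The \emph{weight} of $b\in\mathcal D^t$ is
\[
w(b):=e^{\mathcal E(b)}/\operatorname{Jac}(A^{tr}|_V).
\]
Let $z(b)$ be the component of $A^{tr}(y-u(b))$ orthogonal to $V_{tr}$, so that $|z(b)|=\|y-u(b)\|_{tr}$. Call $b$ \emph{admissible} if $|z(b)|\le2R$. Call it \emph{tight} if $|z(b_{<s})|\le R$ for all $s\le t$.

\begin{lemma}\label{coding}
Let $1\le t\le K$, and let the sums below run over words of length $t$.
\begin{itemize}
\item[(a)] We have
\[
\sum_{b\text{ admissible}}w(b)\le e^{o(r)}Z_{tr}(y,V),\qquad
\sum_{b\text{ admissible}}w(b)Z_r(z(b),V_{tr})\le e^{o(r)}Z_{(t+1)r}(y,V).
\]
\item[(b)] We have $\sum_{b\text{ tight}}w(b)\ge e^{-o(r)}Z^1_{tr}(y,V)$.
\item[(c)] Let $b\in\mathcal D^t$ be tight. A concatenation $bb'$ is tight if and only if $b'$ is tight with respect to $(z(b),V_{tr})$. Moreover $w(bb')=w(b)w'(b')$, where $w'$ is the weight with respect to $V_{tr}$.
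\end{itemize}
\end{lemma}

\begin{proof}
(a) For admissible $b$ define $v(b)\in V$ by $A^{tr}(y+v(b)-u(b))=z(b)$. Then $|v(b)|=O(R)$. The set of $v\in V$ with $|A^{tr}(v-v(b))|\le1$ has $\nu_V$-measure at least $e^{-o(r)}/\operatorname{Jac}(A^{tr}|_V)$. On this set $S_{tr}(y+v)=\mathcal E(b)+o(r)$, by \eqref{energy} and \eqref{shift}. Also $A^{tr}(y+v)=m(b)-m(b)^c+z(b)+v'$ with $v'\in V_{tr}$ and $|v'|\le1$, so that
\[
Z_r(A^{tr}(y+v),V_{tr})=e^{o(r)}Z_r(z(b),V_{tr}).
\]
By \eqref{count}, each $v$ lies in at most $e^{o(r)}$ of these sets. This proves the first inequality, and together with Lemma \ref{mult} it proves the second.

(b) Let $v\in V$ with $|v|\le1$. Put $m_0=0$. For $1\le i\le t$ use \eqref{dense} to choose $m_i\in\Z^d$ with $|m_i^c|\le\delta$ and $|A^{ir}(y+v)-m_i^u|\le R$. For large $r$, the vectors $b_i=m_{i+1}-A^rm_i$ belong to $\mathcal D$. They satisfy $m(b_{<s})=m_s$, so $b$ is tight, and $S_{tr}(y+v)=\mathcal E(b)+o(r)$. The set of $v$ that produce a given word has Lebesgue measure at most $e^{o(r)}/\operatorname{Jac}(A^{tr}|_V)$. Summing over the words gives (b).

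(c) This follows from $u(bb')=u(b)+A^{-tr}u(b')$ and the chain rule for Jacobians.
\end{proof}

\subsection{The induction step}

\begin{prop}\label{key}
Let $j<\dim U$ and assume \eqref{IH}. Let $p$ be one of $p_j^+$ and $p_j^-$. If $p>\beta-\log\eta$, then $p=\Lambda$.
\end{prop}

\begin{proof}
Suppose that $p\ne\Lambda$, and put $\gamma=p-\beta+\log\eta>0$. Let $G$ be as in Lemma \ref{dioph}, and put $\alpha=\gamma/(8G)$. Let $J,L,\sigma$ be given by Proposition \ref{smoothing}. Put $C_2=d\log\bar\rho+1$, choose an integer $q\ge\max(2,4C_2/\gamma)$, and set
\[
\ell_i=(qG)^i\quad(1\le i\le qGJ),\qquad K=G\,\ell_{qGJ}.
\]
All these numbers are now fixed, and $r\to\infty$ through multiples of $L$.

\smallskip\noindent\emph{Step 1: an extremal subspace and a measure on words.}
If $p=p_j^+$, choose $(y,V)$ with $Z^1_{Kr}(y,V)\ge e^{Krp-o(r)}$. If $p=p_j^-$, choose $(y,V)$ with $Z_{Kr}(y,V)\le e^{Krp+o(r)}$. By \eqref{dense} and \eqref{shift} we may take $y\in U$ with $|y|\le R$. In both cases
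\begin{equation}\label{upper}
Z_{tr}(y,V)\le e^{trp+o(r)}\qquad(t\le K).
\end{equation}
In the first case this holds by the definition of $p_j^+$. In the second it follows from Lemma \ref{mult}, since the remaining $(K-t)r$ steps contribute a factor of at least $e^{(K-t)rp-o(r)}$.

We claim that there is a probability measure $\mu$ on the tight words of length $K$ such that every prefix $b$ of length $t$ has probability
\begin{equation}\label{mu}
\mu(b)\le w(b)\,e^{-trp+o(r)}.
\end{equation}
If $p=p_j^+$, take $\mu$ proportional to $w$. The normalizing sum is at least $e^{Krp-o(r)}$ by Lemma \ref{coding}(b). By (a) and (c), the tight continuations of $b$ have total weight at most $w(b)e^{(K-t)rp+o(r)}$.

If $p=p_j^-$, choose the letters one at a time. Each letter is chosen among those that keep the word tight, with probability proportional to the resulting weight. By Lemma \ref{coding}(b),(c) and Lemma \ref{limits}, the tight one-letter extensions of a tight word $b$ have total weight at least $w(b)e^{rp-o(r)}$. This gives \eqref{mu}.

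\smallskip\noindent\emph{Step 2: a uniform set of words.}
A \emph{block} is an interval $B$ of indices in $\{0,\dots,K-1\}$. Let $b_B$ be the corresponding subword, and put $u_B(b)=\sum_{i\in B}A^{-(i+1)r}b_i^u$. For $1\le t\le K$ let $\mathcal Q_t$ be the pullback to $U$, under $A^{tr}$, of a grid of cubes of diameter $1/J$ in $U/V_{tr}$. Let $\phi_{B,t}(b)$ be the list of the cells of $\mathcal Q_1,\dots,\mathcal Q_t$ that contain $u_B(b)$. Let $\Phi$ be the family of all maps $b\mapsto b_B$ and $\phi_{B,t}$. Its size does not depend on $r$.

Discard the words that lie in a fibre of $\mu$-measure less than $e^{-r^2}$ of some $\phi\in\Phi$. This removes measure at most $e^{-r^2+O(r)}$. By the pigeonhole principle there is a set $\Omega'$ of remaining words, with $\mu(\Omega')\ge r^{-O(1)}$, which has two properties.
\begin{itemize}
\item For each $i$, the integer part of $S_r(A^{-r}b_i^u)$ is constant on $\Omega'$.
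\item For each $\phi\in\Phi$ there is $\mu_\phi$ such that all fibres of $\phi$ meeting $\Omega'$ have measure in $[\mu_\phi,2\mu_\phi]$.
\end{itemize}
At most $1/\mu_\phi$ fibres of $\phi$ meet $\Omega'$. Now repeatedly delete from $\Omega'$ any fibre of any $\phi$ whose remaining part has measure less than $\mu_\phi\,\mu(\Omega')/(2|\Phi|)$. At most half of the measure is lost. The resulting set $\Omega$ has $\mu(\Omega)=e^{-o(r)}$, and every non-empty fibre of $\phi$ in $\Omega$ has measure $e^{o(r)}/|\phi(\Omega)|$.

Let $N(B)$ and $N(B,t)$ be the numbers of values of $b_B$ and of $\phi_{B,t}$ on $\Omega$. Since $\phi_{B,t}$ is a function of $b_B$, we conclude that
\begin{equation}\label{uniform}
\text{each value of $\phi_{B,t}$ on $\Omega$ is taken by $e^{o(r)}N(B)/N(B,t)$ of the subwords $b_B$, $b\in\Omega$.}
\end{equation}
Counting cubes also gives $N(B,t)\le N(B,t+1)\le e^{C_2r}N(B,t)$ for large $r$.

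Let $\Omega_t$ be the set of prefixes of length $t$ of words in $\Omega$. Their weights agree with one number $w_t$ up to a factor $e^K$. Lemma \ref{coding}(a) and \eqref{upper} bound their total weight from above, and \eqref{mu} bounds it from below. Thus
\begin{equation}\label{size}
|\Omega_t|\,w_t=e^{trp+o(r)}.
\end{equation}
By \eqref{jac} we have $w_{t+1}/w_t\le e^{(\beta-\log\eta)r+o(r)}$. Therefore
\begin{equation}\label{growth}
|\Omega_{t+1}|\ge e^{\gamma r-o(r)}|\Omega_t| .
\end{equation}

\smallskip\noindent\emph{Step 3: many disjoint blocks branch at the same time.}
Let $B=[a,a+\ell)$. By \eqref{growth}, some word in $\Omega_a$ has at least $e^{\gamma\ell r-o(r)}$ extensions in $\Omega_{a+\ell}$. These are tight, so their vectors $u_B$ are within $2R$ of one another in the seminorm $\|\cdot\|_{(a+\ell)r}$, and hence also in all earlier seminorms. So $\phi_{B,a+\ell}$ takes only $e^{o(r)}$ values on them. By \eqref{uniform},
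\begin{equation}\label{hidden}
N(B)\ge e^{\gamma\ell r-o(r)}N(B,a+\ell).
\end{equation}

Fix $\ell\in\{\ell_1,\dots,\ell_{qGJ}\}$, and cut $[0,K)$ into stretches $[a_0,a_0+G\ell)$. Apply Lemma \ref{dioph} with $s=\ell r$ to the subspace $V_{(a_0+G\ell)r}$. Let $i$ be the resulting index, and let $B=[a,a+\ell)$ with $a=a_0+(i-1)\ell$. We have
\[
u_B(b)=A^{-(a+\ell)r}m(b_B)^u,\qquad |m(b_B)|=O(R\bar\rho^{\,\ell r}).
\]
By the lemma, two subwords with the same value of $\phi_{B,a_0+G\ell}$ have the same $m(b_B)$. So \eqref{count} gives $N(B,a_0+G\ell)\ge e^{-o(r)}N(B)$. Combined with \eqref{hidden}, this yields
\[
\sum_{t=a+\ell}^{a_0+G\ell-1}\log\frac{N(B,t+1)}{N(B,t)}\ge\gamma\ell r-o(r).
\]
Each term is at most $C_2r$. The terms with $t<a+\ell+\ell/q$ contribute at most $\gamma\ell r/4$, and so do the terms smaller than $2\alpha r$. For large $r$ there are therefore at least $\ell/q$ values of $t$ in the stretch such that
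\begin{equation}\label{serve}
B\subset[t-G\ell,\ t-\ell/q)\qquad\text{and}\qquad N(B,t+1)\ge e^{2\alpha r}N(B,t).
\end{equation}

So each of the $qGJ$ lengths $\ell_i$ provides a block satisfying \eqref{serve} for at least $K/(qG)$ values of $t<K$. Hence some $t$ has such blocks $B_1,\dots,B_J$ for $J$ different lengths. These blocks are disjoint, because $\ell_{i+1}/q=G\ell_i$.

\smallskip\noindent\emph{Step 4: exchanging subwords.}
Let $b\in\Omega_t$. Let $T_i$ be the set of subwords $b'_{B_i}$, $b'\in\Omega$, with $\phi_{B_i,t}(b')=\phi_{B_i,t}(b)$. Define the \emph{class} of $b$ as the set of all words obtained from $b$ by replacing each $b_{B_i}$ with an arbitrary element of $T_i$. Any two classes are equal or disjoint. Their union $\widehat\Omega$ contains $\Omega_t$.

Each word in $\widehat\Omega$ has weight $w_t$ up to a factor $e^K$. Each is admissible, since one replacement changes $z(b)$ by at most $1/J$.

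Choose $b'$ uniformly from the class of $b$. Its $J$ subwords are independent, and $z(b')=z(b)+\sum_iY_i$. Here $Y_i$ is the component of $A^{tr}(u_{B_i}(b)-u_{B_i}(b'))$ orthogonal to $V_{tr}$, so $|Y_i|\le1/J$. By \eqref{uniform} and \eqref{serve}, each value of $\phi_{B_i,t+1}$ is taken by a proportion at most $e^{-2\alpha r+o(r)}$ of $T_i$. A $\|\cdot\|_{(t+1)r}$-ball of radius $1$ meets a number of cells of $\mathcal Q_{t+1}$ that is bounded independently of $r$. So Proposition \ref{smoothing} applies, with the subspace $V_{tr}$, to every class. Put
\[
X:=\sum_{b\in\widehat\Omega}w(b)\,Z_r(z(b),V_{tr}).
\]

Suppose that $p=p_j^-<\Lambda$. By the proposition and \eqref{size},
\[
X\ge e^{-o(r)}|\widehat\Omega|\,w_t\,e^{(p+\sigma)r}\ge e^{(t+1)rp+\sigma r-o(r)}.
\]
But $X\le e^{(t+1)rp+o(r)}$ by Lemma \ref{coding}(a) and \eqref{upper}. This is a contradiction.

Suppose that $p=p_j^+>\Lambda$. By the proposition, Lemma \ref{coding}(a) and \eqref{upper},
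\[
X\le e^{o(r)}|\widehat\Omega|\,w_t\,e^{(p-\sigma)r}\le e^{(t+1)rp-\sigma r+o(r)}.
\]
But Lemma \ref{coding}(a),(c) show that the total weight of $\Omega_{t+1}$ is at most $e^{o(r)}X$. This contradicts \eqref{size}.
\end{proof}

\subsection{Conclusion of the proof}

Assume that $\Lambda(f)>\beta(f)-\log\eta$. Since $S_nf\le n\beta(f)+o(n)$, the function $\theta\mapsto\Lambda(\theta f)-\theta\beta(f)$ is non-increasing. Therefore
\begin{equation}\label{path}
\Lambda(\theta f)>\beta(\theta f)-\log\eta\qquad\text{for all }\theta\in[0,1].
\end{equation}
We prove by downward induction on $j$ that $p_j^\pm(\theta f)=\Lambda(\theta f)$ for all $\theta\in[0,1]$. The case $j=\dim U$ is in Lemma \ref{limits}. Let $j<\dim U$. Since $p_j^+\ge\Lambda$, Proposition \ref{key} and \eqref{path} give $p_j^+(\theta f)=\Lambda(\theta f)$.

For the lower rate, consider the set of $\theta\in[0,1]$ with $p_j^-(\theta f)=\Lambda(\theta f)$. It contains $0$, and it is closed because both sides are continuous in $\theta$. Near any of its points we have $p_j^-(\theta f)>\beta(\theta f)-\log\eta$ by \eqref{path}. So it is also open, by Proposition \ref{key}, and it equals $[0,1]$.

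Thus $p_1^\pm(f)=\Lambda(f)$. If $M=\eta$, then $\dim U=1$, and the same equality holds for every $f$ by Lemma \ref{limits}.

Now let $v\in\mathcal K$, and cut $[0,1]$ into intervals of a small fixed length $\eps$. On the interval with centre $x_0$, replacing $xv$ by $x_0v+(x-x_0)v^u$ changes $S_n$ by $O(\eps n)$. Since $\R v^u\in\mathcal V_1$, Lemma \ref{limits} shows that the integral over this interval is $e^{n\Lambda(f)+O(\eps n)+o(n)}$, uniformly in $y$ and $v$. Letting $\eps\to0$ proves (i).

For (ii), and for later use, we record a consequence of the block form of $A$.
\begin{itemize}
\item[$(*)$] For continuous $f$ and $v\in\mathcal K$, the function $x\mapsto S_nf(y+xv)$ varies by $o(n)$ on intervals of length $\eta^{-n}$, uniformly in $y$ and $v$. The vectors $t\eta^{-n}A^nv$, with $\frac12\le t\le1$, $n\ge0$ and $v\in\mathcal K$, lie in a compact subset of $\mathcal G_\eta$.
\end{itemize}
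Averaging over $y$ gives the lower bound $\Lambda(f)$ in (ii). Choosing $y$ to maximize $S_nf$ and using $(*)$ gives the lower bound $\beta(f)-\log\eta$.

The upper bound follows from (i) if $\Lambda(f)>\beta(f)-\log\eta$. Otherwise let $\theta_0\in(0,1]$ be the least number with $\Lambda(\theta_0f)=\theta_0\beta(f)-\log\eta$. For $0\le\theta<\theta_0$ we have $S_nf\le\theta S_nf+(1-\theta)n\beta(f)+o(n)$. So by (i) the upper limit in (ii) is at most $\Lambda(\theta f)+(1-\theta)\beta(f)$. This tends to $\beta(f)-\log\eta$ as $\theta\uparrow\theta_0$.\qed

\section{Proof of Theorem \ref{thA}}\label{sec:A}

Let $A$ be the companion matrix with $A(y_1,\dots,y_d)=(y_2,\dots,y_{d+1})$. It is totally irreducible, because $P$ is irreducible and non-degenerate. Put $v=(a_1,\dots,a_d)$ and $f(y)=\cos(2\pi y_1)$. Then
\[
S_n(\omega)=S_nf(\omega v),\qquad \Lambda(\theta)=\Lambda(\theta f),\qquad \beta(\theta f)=\max(\theta,-\beta_-\theta).
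\]
By irreducibility the vectors $A^kv$ span $\R^d$, so $v\in\mathcal G_\eta$.

\smallskip\noindent\emph{Step 1: properties of $\Lambda$.}
Let $\lambda$ be a root of modulus $\eta$. An integer combination $\sum c_ky_{k+1}$ vanishes identically on $\T^d$ exactly when $\sum c_k\lambda^k=0$. Choose $N$ with $\sum_{i\ge1}\eta^{-iN}<1-1/\eta$. Comparing absolute values shows that a sum $\sum\eps_i\lambda^{iN}$ with $\eps_i\in\{0,\pm1\}$ vanishes only if it has no non-zero term. Likewise it equals $\pm\lambda^k$ only if it has exactly one.

For $|\eps|<1$, the Riesz product $\Pi=\prod_{i<m}(1+\eps\cos(2\pi y_{iN+1}))$ is therefore a probability density. It satisfies $\E[\Pi\widehat S_{mN}]=m\eps/2$, and $\E[\Pi\log\Pi]\le m\eps^2/2$ because $\log(1+x)\le x$. Jensen's inequality gives $\Lambda(\theta)\ge(\theta\eps-\eps^2)/(2N)$. So $\Lambda(\theta)>0$ for $\theta\ne0$, and hence $u_-<0<u_+$.

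In the other direction, apply H\"older's inequality over the residue classes modulo $N$, together with $e^{\theta x}\le\cosh\theta+x\sinh\theta$ for $|x|\le1$. This gives $\Lambda(\theta)\le\frac1N\log\cosh(N\theta)$, and so $I(u)>0$ for $u\ne0$.

For $\theta>0$, all Fourier coefficients of $e^{\theta\cos(2\pi x)}$ are positive. Expanding and using stationarity, we get
\[
\E e^{\theta\widehat S_{m(d+1)}}\ge\big(\E e^{\theta\widehat S_{d+1}}\big)^m,\qquad \E e^{\theta\widehat S_{d+1}}>\big(\E e^{\theta\widehat S_1}\big)^{d+1}.
\]
The strict inequality holds because the recurrence contributes an additional positive term. So on $(0,\infty)$ the function $\Lambda$ strictly exceeds the cumulant generating function of the independent model. For $0<u<1$, the supremum of $\theta u-\Lambda(\theta)$ over $\theta\ge0$ is attained, since $\Lambda(\theta)\ge\theta-\log M$ by \eqref{VP}. It follows that $I(u)<\widetilde I(u)$. Finally $I\le\log\eta$ on $[-\beta_-,1]$, while $\widetilde I(1)=\infty$. This proves (iv). Being finite, convex and lower semicontinuous, $I$ is continuous on $[-\beta_-,1]$.

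\smallskip\noindent\emph{Step 2: exponential moments and the upper bound.}
Theorem \ref{thB}(i) gives the first case of (i). For $\theta\ge\theta_+$, the upper bound is Theorem \ref{thB}(ii). The lower bound $\theta-\log\eta$ comes from the interval $0\le\omega\le\eta^{-n}$. The upper bound in (ii) now follows from Chebyshev's inequality and compactness, since $-\beta_--o(1)\le S_n/n\le1$.

The only invariant measure with $\int f\,d\mu=1$ is $\delta_0$. By \eqref{VP} and the upper semicontinuity of entropy, the convex function $\Lambda(\theta)-\theta$ decreases to $-\log M$ as $\theta\to\infty$. If $M>\eta$, it therefore crosses the level $-\log\eta$ at a finite point $\theta_+$, with negative slope. So $u_+<1$, and the limit in (i) has a corner at $\theta_+$. For $u\in[u_+,1]$ we get $I(u)=\theta_+u-\Lambda(\theta_+)=\log\eta-\theta_+(1-u)$. This proves (v).

\smallskip\noindent\emph{Step 3: the lower bound on $[u_-,u_+]$.}
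We do not assume that $\Lambda$ is differentiable, and use the uniformity in Theorem \ref{thB} instead. Call a pair $(u,c)$ \emph{attainable} if for every $\eps>0$ and every compact $\mathcal K\subset\mathcal G_\eta$, and all large $n$,
\[
\Pro\big(x\in[0,1]:\ |S_nf(y+xv')-nu|<\eps n\big)\ge e^{-n(c+\eps)}\qquad\text{for all }y\in\T^d,\ v'\in\mathcal K .
\]
The set of attainable pairs is closed. It is also convex. To see this, let $m=\lfloor tn\rfloor$ and cut $[0,1]$ into $\lceil\eta^m\rceil$ equal intervals. Keep those that meet the event for the first pair at time $m$. By $(*)$, on each of them we can apply the second pair to the remaining $n-m$ summands.

Let $\Lambda$ be differentiable at $\theta\in(\theta_-,\theta_+)$, and put $u=\Lambda'(\theta)$. Apply Theorem \ref{thB}(i) at $\theta$ and at nearby parameters. By Chebyshev's inequality, the set where $|S_nf-nu|\ge\eps n$ carries an exponentially small proportion of $\int_0^1e^{\theta S_nf(y+xv')}dx$, uniformly in $y$ and $v'$. Hence $(u,\theta u-\Lambda(\theta))$ is attainable.

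Points of differentiability are dense. By closedness and convexity, the same pair is attainable for every $\theta\in(\theta_-,\theta_+)$ and every subgradient $u$ of $\Lambda$ at $\theta$. So $(u,I(u))$ is attainable for all $u\in[u_-,u_+]$.

\smallskip\noindent\emph{Step 4: the remaining ranges.}
If $\theta_+=\infty$, then $\theta-\log\eta\le\Lambda(\theta)\le\theta$ for $\theta\ge0$, and so $u_+=1$. Otherwise let $u=t+(1-t)u_+$ with $0<t<1$, and put $m=\lfloor tn\rfloor$. On the interval $0\le\omega\le\eta^{-m}$ we have $S_m=m+o(n)$. Apply the attainable pair $(u_+,I(u_+))$ to the remaining summands on this interval. The total cost is $t\log\eta+(1-t)I(u_+)=I(u)$. Together with the continuity of $I$, this completes the proof of (ii).

In the same way, $\theta_-=-\infty$ implies $u_-=-\beta_-$. If $\theta_-$ is finite, then $I$ is affine on $[-\beta_-,u_-]$ and $I(-\beta_-)=\log\eta$. If moreover $S_n(\omega_0)/n\to-\beta_-$, we repeat the last argument with an interval of length $\eta^{-m}$ containing $\omega_0$. If all $a_k$ are odd, we may take $\omega_0=1/2$. This proves (iii).\qed

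\begin{proof}[Proof of the claim in Example \ref{ex:floor}]
The eigenvector $v=(\eta,\dots,\eta^d)$ lies in $\mathcal G_\eta$. So the proof above applies to $S_n^*(\omega)=\sum_{k\le n}\cos(2\pi\eta^k\omega)$, and after rescaling $v$ it applies on any interval $[0,\eps]$. There $|S_n-S_n^*|\le2\pi\eps n$, which gives the lower bound.

For the upper bound, take an interval of length $\eps$ and let $x$ be the distance from its left endpoint. On it, $S_n$ is within $2\pi\eps n$ of $\sum_k\cos(2\pi\eta^kx+\varphi_k)$ for some constants $\varphi_k$. The function $\psi(x)=\max(0,1-|x|)$ has non-negative Fourier transform, and $e^{\theta\cos}$ has positive Fourier coefficients for $\theta>0$. Hence
\[
\int_\R\psi(x)\exp\Big(\theta\sum_{k\le n}\cos(2\pi\eta^kx+\varphi_k)\Big)dx\le\int_\R\psi(x)e^{\theta S_n^*(x)}dx\le2\,\E e^{\theta S_n^*}.
\]
Now apply Chebyshev's inequality and let $\eps\to0$.
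\end{proof}

\section{Proof of Theorem \ref{thC}}

We use a theorem of Jenkinson \cite{Je}: for a continuous map of a compact metric space, every ergodic measure is the unique maximizing measure of some continuous function. So there is a continuous $g$ with $\int g\,d\mu=0$ and $\int g\,d\nu<0$ for every other invariant $\nu$. Then $\beta(g)=0$, and a point $z$ is generic for $\mu$ exactly when $S_ng(z)/n\to0$.

Put $\Delta=\log M-h(\mu)$. By \eqref{VP} and the upper semicontinuity of entropy,
\begin{equation}\label{zero}
\Lambda(\theta g)\ge-\Delta\quad\text{for all }\theta\ge0,\qquad \Lambda(\theta g)\to-\Delta\quad\text{as }\theta\to\infty .
\end{equation}

\smallskip\noindent\emph{Upper bound.}
Let $D=\min(\Delta,\log\eta)$ and $\eps>0$. Choose $\theta>0$ with $\max(\Lambda(\theta g),-\log\eta)\le-D+\eps$. Cut $[0,1]$ into $\lceil\eta^n\rceil$ equal intervals. By Theorem \ref{thB}(ii) and $(*)$, at most $\eta^ne^{n(-D+2\eps+o(1))}$ of them contain an $x$ with $S_ng(y+xv)\ge-\eps n/\theta$. Every $x$ for which $y+xv$ is generic lies in one of these intervals for all large $n$. Letting $\eps\to0$, we find that the dimension is at most $1-D/\log\eta$.

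\smallskip\noindent\emph{Lower bound.}
Let $\Delta<\log\eta$. By \eqref{zero}, Theorem \ref{thB}(i) applies to $\theta g$ for every $\theta\ge0$. Given $\eps>0$, take $\theta=(\Delta+1)/\eps$. The integral of $e^{\theta S_ng}$ along a segment is at least $e^{-n\Delta-o(n)}$. The points with $S_ng<-\eps n$ contribute at most $e^{-n(\Delta+1)}$, and $\max S_ng=o(n)$. Letting $\eps$ decrease slowly, we obtain a sequence $\eps_n\to0$ such that
\begin{equation}\label{step}
\Pro\big(x\in[0,1]:\ S_ng(y'+xv')\ge-\eps_nn\big)\ge e^{-n\Delta-o(n)},
\end{equation}
uniformly in $y'\in\T^d$ and in $v'$ from a given compact subset of $\mathcal G_\eta$.

Put $n_i=i^2$. Intervals of stage $i$ will be dyadic, of length in $(\eta^{-n_i}/2,\eta^{-n_i}]$. Start with $[0,1]$ at stage $0$. By $(*)$, we can apply \eqref{step} with $n=n_{i+1}-n_i$ to the image under $A^{n_i}$ of the segment given by any stage-$i$ interval. Keep the stage-$(i+1)$ subintervals that meet the resulting set. They fill a proportion at least $e^{-\Delta(n_{i+1}-n_i)-o(i)}$ of their parent. On them, the sum of $g$ over the times in $[n_i,n_{i+1})$ is at least $-o(i)$.

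Every $x$ in the limit set thus satisfies $S_ng(y+xv)/n\to0$, so $y+xv$ is generic. Distribute the mass of each interval equally among its retained subintervals. Each stage-$i$ interval then has mass at most $\eta^{-n_i}e^{(\Delta+o(1))n_i}$. Since $n_{i+1}/n_i\to1$, the mass distribution principle shows that the limit set has Hausdorff dimension at least $1-\Delta/\log\eta$.\qed

\end{document}
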